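\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Fp{\F_p}
\def\Fb{\overline{\F}_p}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\q{\mathfrak{q}}
\def\p{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\def\aug{\mathfrak{a}}
\def\bu{\mathbf{u}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}

\title[Selmer ranks of twists with arbitrary Galois group]
{Selmer ranks of twists of hyperelliptic and superelliptic curves with arbitrary Galois group}
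\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a bounded error, the Selmer ranks of the twists of the Jacobian of $y^p=f(x)$ in each residue class that contains such a rank. The modulus is explicit, and there is no hypothesis on $\Gal(f)$. The ranks begin at a bound given by Tamagawa ratios and continue without gaps; the error depends only on $p$ and $\deg(f)$. For a large class of Galois groups we remove the error. This extends theorems of Mazur--Rubin and Yu. We also give hyperelliptic Jacobians without rational $2$-torsion all of whose twists have large $2$-Selmer rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The Mordell--Weil rank of a quadratic twist of $E$ is at most its $2$-Selmer rank, and Mazur and Rubin \cite{MR} found conditions under which the latter takes every value. The same problem arises in higher genus. Let $p$ be a prime, suppose that $K$ contains a primitive $p$-th root of unity $\zeta$, and put $\pi=1-\zeta$. Let $J$ be the Jacobian of the curve $C_{p,f}:y^2=f(x)$ if $p=2$, and in general of $C_{p,f}:y^p=f(x)$, where $f\in K[x]$ is separable of degree $n$. Each $\chi\in\Hom(G_K,\boldsymbol{\mu}_p)$ gives a twist $J^\chi$. Put
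$$
r(\chi):=\dim_{\Fp}\Sel_\pi(J^\chi/K),\qquad A_J:=\{r(\chi):\chi\in\Hom(G_K,\boldsymbol{\mu}_p)\}.
$$
We say that $r$ \emph{occurs infinitely often} if $r=r(\chi)$ for infinitely many $\chi$. Yu asked which integers lie in $A_J$, and answered the question for the two largest Galois groups.

\begin{introthm}[{\cite[Theorems 4.13, 6.7, Corollary 7.9]{Yu}}]\label{A}
Suppose that $p\nmid n$. If $p$ is odd and $\Gal(f)=S_n$, then every $r\ge0$ occurs infinitely often. If $p=2$ and $\Gal(f)\supseteq A_n$, the same holds for every $r\ge0$ with the parity of some $r(\chi)$. Both parities occur if $n\equiv3\pmod4$ and $K$ has a real embedding.
\end{introthm}

For arbitrary elliptic curves, Yu \cite{Yu2} proved that $A_E+2\subseteq A_E$, and Klagsbrun \cite{Kl} showed that a rational $2$-isogeny can make $\min A_E$ large. Smith \cite[Theorem 2.14]{S2} found the distribution of $r(\chi)$ for $p=2$ under hypotheses on the submodules and endomorphisms of $J[2]$. For any $J$ he showed that $r(\chi)$ is on average within a constant of the lower bound given by Tamagawa ratios, the constant depending on $J$ and $K$ (\cite[Theorem 2.6]{S2}; see also \cite{KS}). Distributions for certain varieties with extra endomorphisms are due to Shu \cite{Shu} and Bartel--Morgan \cite{BM}. Kim and Yu \cite[Theorems 1, 3]{KY} found arithmetic progressions in $A_J$ when $J[2]$ is rational, and when $J(K)[2]\ne0$ and a Galois element of odd order has a two-dimensional fixed space.

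Our main theorem has no hypothesis on $f$. It involves two invariants. For a Galois submodule $T\subseteq J[\pi]$, let $p^{\tau(\chi,T)}$ be the Tamagawa ratio of the isogeny $J^\chi\to J^\chi/T$, a product of local terms, and let $t(\chi):=\max_T\tau(\chi,T)$ (Definition \ref{tam}). This is $0$ if $J[\pi]$ is irreducible. The second invariant is a divisor $d$ of $m:=\dim J[\pi]$, which is read off from the Galois action on $J[\pi^2]$ (Definition \ref{period}). We prove (Theorem \ref{main}):

\begin{introthm}\label{B}
Let $J$ be the Jacobian of any $C_{p,f}$, or let $p=2$ and let $J$ be any principally polarized abelian variety over $K$. There is a constant $B$, depending only on $p$ and $m$, such that for every $\chi$, every integer $r$ with
$$
r\equiv r(\chi)\pmod d\qquad\text{and}\qquad r\ge t(\chi)+B
$$
occurs infinitely often.
\end{introthm}

It is well known that $r(\chi)\ge t(\chi)-m$, so the range is optimal up to the value of $B$. In particular $A_J$ is a union of progressions of difference $d$, with a number of terms deleted that is bounded independently of $K$ and $f$. The modulus cannot be lowered in general (Example \ref{cm}). If $p\nmid n$ and $\Gal(f)$ is doubly transitive, then $d=1$ for odd $p$ and $d=2$ for $p=2$, as in Theorem \ref{A}.

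For many groups we can remove $B$. Consider the condition
\begin{itemize}
\item[$(\ast)$] $p\nmid n$, $f$ is irreducible, and $J[\pi]$ is a direct sum of pairwise non-isomorphic simple $\Gal(f)$-modules.
\end{itemize}
It holds for $A_n$, $S_n$ and $S_a\wr S_b$, and for every group with a transitive abelian normal subgroup, hence for every primitive solvable group. We prove (Theorems \ref{odd} and \ref{two}):

\begin{introthm}\label{C}
Assume $(\ast)$, and put $t_J:=\min_\chi t(\chi)$. If all summands of $J[\pi]$ are self-dual, then $t(\chi)=0$ for all $\chi$.
\begin{enumerate}
\item If $p$ is odd, then $\min A_J=t_J$. If some summand is self-dual and absolutely simple, then $A_J=\Z_{\ge t_J}$. If $J[\pi]$ is simple, then $A_J\supseteq d\Z_{\ge0}$.
\item If $p=2$, then $t_J\le\min A_J\le t_J+s$, where $s$ is the number of simple summands of $J[2]\otimes\overline{\F}_2$ up to duality. If $s=1$, then $A_J$ consists exactly of the $r$ with $r\ge t(\chi)$ and $r\equiv r(\chi)\pmod 2$ for some $\chi$.
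\end{enumerate}
\end{introthm}

For elliptic curves, the hypothesis of Theorem \ref{A} says only that $f$ is irreducible. One might hope that irreducibility always gives a twist of small Selmer rank. It does not (Proposition \ref{counter}):

\begin{introthm}\label{D}
For every $N$ there are a number field $K$ with a real embedding and an irreducible $f\in K[x]$ of degree $7$ such that every quadratic twist of the Jacobian of $C_{2,f}$ has $2$-Selmer rank at least $N$.
\end{introthm}

For general $f$ we do not identify the boundedly many missing ranks. Nor do we decide which classes modulo $d$ meet $A_J$, except when $d=1$, or when $p=d=2$ and the parity formula of \cite[Theorem 10.12]{Mo} applies. We obtain no densities.

The method of \cite{MR,Yu} twists by one prime at a time, and needs Frobenius elements with a fixed space of dimension at most $2$. At other primes the Selmer group depends on the spin of the prime, which Chebotarev's theorem does not control. We use many split primes and choose their mutual residue symbols so that their spins cancel, whatever they are. This realizes by an actual twist every suitable deformation of the local conditions by a Hermitian matrix over a group ring (Theorem \ref{deform}). What remains is mostly linear algebra. The description of Selmer groups by corestricted Kummer classes, symbols and spins comes from Smith \cite{S1,S2}, as do the ring $R$ below and the use of the Tamagawa ratios of all submodules.

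Sections 1 and 2 describe the local conditions and the Selmer groups. Section 3 proves the deformation theorem. We use it to increase the Selmer rank in Section 4 and to decrease it in Section 5, which gives Theorem \ref{B}. Section 6 proves Theorem \ref{C}, and Section 7 contains the examples.

\section{Twists and local conditions}

Until the end of Section 5, $J\neq0$ is any abelian variety with an action of $\Z[\zeta]$ and a principal polarization preserved by $\zeta$, all defined over $K$. We use $\zeta$ to identify $\boldsymbol{\mu}_p$ with $\Fp$, so characters and residue symbols are additive. An element $g\in G_K$ acts on $J^\chi(\overline K)=J(\overline K)$ by $\zeta^{\chi(g)}g$. Put
$$
M:=J[\pi],\qquad F:=K(J[\pi^2]),\qquad \Gamma:=\Gal(F/K),\qquad\Lambda:=\Fp[\Gamma].
$$
A quantity is \emph{bounded} if it is bounded in terms of $p$ and $m=\dim M$ alone; for example $|\Gamma|$ is bounded. Let $\epsilon:\Lambda\to\Fp$ be the augmentation and $\aug$ its kernel. Let $*$ denote the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$, and also the conjugate transpose of matrices. For a finite $\Lambda$-module $T$ and $\sigma\in\Gamma$, write $T^\sigma$ and $T_\sigma$ for the kernel and cokernel of $\sigma-1$, and put $T^\vee:=\Hom(T,\Fp)$.

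The Weil pairing $e_p$ gives a perfect invariant pairing on $M$, namely $(\pi^{p-2}a,y):=e_p(a,y)$ for $a\in J[p]$. It is the same for all twists. It is alternating if $p=2$, and symmetric for all $p$ because the adjoint of $\pi$ is $-\zeta^{-1}\pi$. It makes $M_\sigma$ dual to $M^\sigma$. We give $M^l$ the orthogonal sum pairing.

\begin{defn}\label{period}
For $\sigma\in\Gamma$ define $\delta_\sigma:M^\sigma\to M_\sigma$ by $\delta_\sigma(\pi P):=(\sigma-1)P$. Let $R$ be the ring of elements of $\End_\Gamma(M)$ that commute with every $\delta_\sigma$. Define
$$
d:=\gcd\{\dim D/(D\cap D^\perp): l\ge1,\ D\subseteq M^l\text{ an $R$-submodule}\}.
$$
\end{defn}

Let $\bu,\bu'\in\Fp^{2p-1}$ be the indicator vectors of the first $p$ and the last $p$ coordinates. They form a hyperbolic pair for the dot product, orthogonal to $(1,\dots,1)$.

\begin{lem}\label{dsmall}
The integer $d$ divides $m$, and is even if $p=2$. Suppose that $J$ is the Jacobian of $C_{p,f}$ and $p\nmid n$. If $f$ has exactly two irreducible factors over some extension $K'$ of $K$, then $d\mid2$. If $\Gal(f)$ is doubly transitive and $p$ is odd, then $d=1$.
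\end{lem}

\begin{proof}
For the first sentence take $D=M$, and recall that alternating forms have even rank. When $p\nmid n$, the permutation module on the roots of $f$ is $M\oplus\Fp$ \cite[Remark 1.2]{Yu}. If $f$ has two factors over $K'$, then $D=M^{G_{K'}}$ is an $R$-stable line, and the pairing has rank $2$ on $D\bu\oplus M\bu'$. If $\Gal(f)$ is doubly transitive, then $\End_\Gamma(M)=\Fp$, and for odd $p$ we take an anisotropic line.
\end{proof}

Fix a finite set $\Sigma$ of places containing those above $p\infty$ and those of bad reduction. For $\q\notin\Sigma$ we choose an embedding $\overline K\hookrightarrow\overline K_\q$ when $\q$ is first used. Let $\iota_\q$ be an inertia element that multiplies the $p$-th root of a uniformizer by $\zeta$. Let $\phi_\q$ be a lift of Frobenius, with image $\sigma_\q\in\Gamma$. The map $c\mapsto(c(\iota_\q),c(\phi_\q))$ identifies $H^1(K_\q,T)$ with $T^{\sigma_\q}\oplus T_{\sigma_\q}$. After fixing a global sign, the Tate pairing between $H^1(K_\q,T)$ and $H^1(K_\q,T^\vee)$ satisfies
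\begin{equation}\label{tame}
\langle c,c'\rangle_\q=
\begin{cases}
(c(\phi_\q),c'(\iota_\q))&\text{if $c$ is unramified,}\\
-(c(\iota_\q),c'(\phi_\q))&\text{if $c'$ is unramified.}
\end{cases}
\end{equation}

Let $\alpha_v(\chi)\subseteq H^1(K_v,M)$ be the Kummer image of $J^\chi(K_v)$. Let $Q(\chi)$ be the set of primes outside $\Sigma$ where $\chi$ ramifies. Then $\alpha_v(\chi)$ is its own orthogonal complement, and it is the unramified subgroup if $v\notin\Sigma\cup Q(\chi)$. See \cite[Lemmas 2.6, 2.8]{Yu}, whose proofs do not use the curve.

\begin{defn}
For $\q\in Q(\chi)$, put $k_\q:=\chi(\iota_\q)\neq0$, choose $\phi_\q$ with $\chi(\phi_\q)=0$, and define
$$
L_\q:H^1(K_\q,M)\to M_{\sigma_\q},\qquad L_\q c:=c(\phi_\q)+k_\q^{-1}\delta_{\sigma_\q}c(\iota_\q).
$$
\end{defn}

\begin{lem}\label{local}
For $\q\in Q(\chi)$ we have $\alpha_\q(\chi)=\ker L_\q$, and
$$
\langle c,c'\rangle_\q=(L_\q c,c'(\iota_\q))-(c(\iota_\q),L_\q c').
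$$
\end{lem}

\begin{proof}
The Kummer class of $x=\pi P\in M^{\sigma_\q}$ takes the value $(\zeta^{k_\q}-1)P=-k_\q x$ at $\iota_\q$ and $\delta_{\sigma_\q}x$ at $\phi_\q$. These classes fill $\ker L_\q$. This space has half the dimension of $H^1(K_\q,M)$, so it equals $\alpha_\q(\chi)$. Any $c$ is the sum of an element of $\alpha_\q(\chi)$ and the unramified class with value $L_\q c$. Both subspaces are isotropic, so \eqref{tame} gives the formula.
\end{proof}

\section{Selmer groups and Tamagawa ratios}

\begin{defn}\label{tam}
For a submodule $T\subseteq M$, let $\alpha_v(\chi,T)$ be the preimage of $\alpha_v(\chi)$ in $H^1(K_v,T)$. Its annihilator is the image of $\alpha_v(\chi)$ in $H^1(K_v,T^\vee)$. Let $\Sel(\chi,T)\subseteq H^1(K,T)$ and $\Sel^*(\chi,T)\subseteq H^1(K,T^\vee)$ be the Selmer groups of these two families of local conditions. Define
$$
\tau(\chi,T):=\sum_v\big(\dim\alpha_v(\chi,T)-\dim H^0(K_v,T)\big),\qquad t(\chi):=\max_T\tau(\chi,T).
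$$
\end{defn}

We use three facts from global duality. The first is the \emph{reciprocity law}: the local pairings of two global classes have sum zero. The second is that for $S=\Sigma\cup Q(\chi)$, the image of
\begin{equation}\label{pt}
\Phi_T:H^1(K_S/K,T)\to\bigoplus_{v\in S}H^1(K_v,T)/\alpha_v(\chi,T)
\end{equation}
is the exact annihilator of $\Sel^*(\chi,T)$ \cite[Theorem 1.7.3]{Ru}. Here $K_S$ is the maximal extension unramified outside $S$. The third is the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, which holds in the same form for any local conditions that are unramified almost everywhere:
\begin{equation}\label{gw}
\dim\Sel(\chi,T)-\dim\Sel^*(\chi,T)=\tau(\chi,T)+\dim T^\Gamma-\dim(T^\vee)^\Gamma.
\end{equation}

\begin{defn}
We call $\chi'$ a \emph{split enlargement} of $\chi$ if the two characters agree on $G_{K_v}$ for all $v\in\Sigma\cup Q(\chi)$, and the primes of $Q(\chi')-Q(\chi)$ split completely in $F$.
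\end{defn}

\begin{lem}\label{lower}
We have $r(\chi)\ge t(\chi)-m$. If $M$ has no trivial composition factor, then $r(\chi)\ge t(\chi)$. Split enlargements do not change $t(\chi)$.
\end{lem}

\begin{proof}
The kernel of $\Sel(\chi,T)\to\Sel(\chi,M)$ is a quotient of $(M/T)^\Gamma$. So \eqref{gw} gives $r(\chi)\ge\tau(\chi,T)-\dim(T^\vee)^\Gamma-\dim(M/T)^\Gamma$. If $\q\in Q(\chi')$ splits completely in $F$, then $\alpha_\q(\chi',T)=\{c:c(\phi_\q)=0\}$, which contributes $0$ to $\tau$.
\end{proof}

\section{Deforming the local conditions}

Put $\Lambda^+:=\Fp+\{u+u^*:u\in\Lambda\}$. It consists of the elements fixed by $*$ in which, if $p=2$, no element of order $2$ appears. It contains every $u^*u$.

\begin{defn}
Let $I$ be a finite set and $0\neq k\in\Fp^I$. An $I\times I$ matrix $h$ over $\Lambda$ is \emph{admissible for $k$} if $h^*=h$, the diagonal entries of $h$ lie in $\Lambda^+$, and $\epsilon(h)k=0$.
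\end{defn}

The first two conditions are preserved by $h\mapsto a^*ha$ for any matrix $a$ over $\Fp$.

\begin{defn}\label{defsel}
Let $Q=Q(\chi)$, and let $I=Q\sqcup Q'$, where $Q'$ is a finite set of formal indices. Let $k\in\Fp^I$ be nonzero, with the components $k_\q$ on $Q$, and let $h$ be admissible for $k$. For a submodule $T\subseteq M$, define $\Sel(\chi,h,T)$ to be the space of $(c,(x_j))\in H^1(K,T)\oplus T^{Q'}$ such that $c$ lies in $\alpha_v(\chi,T)$ for all $v\notin Q$ and, with $x_\q:=c(\iota_\q)$,
$$
L_\q c+(hx)_\q=0\ \text{ in }M_{\sigma_\q}\quad(\q\in Q),\qquad (hx)_j=0\quad(j\in Q').
$$
\end{defn}

We will show that these spaces are Selmer groups of twists. Let $\sigma\in\Gamma$ have fixed field $E$, and let $\eta\in E^\times$ have Kummer character $[\eta]$. For a finite $\Lambda$-module $T$ and $x\in T^\sigma$, put
$$
z_\eta(x):=\mathrm{cor}_{E/K}([\eta]x)\in H^1(K,T).
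$$

\begin{lem}\label{cores}
Let $\q\notin\Sigma$, and let $\fP$ be the prime of $E$ given by the embedding at $\q$.
\begin{enumerate}
\item The class $z_\eta(x)$ is trivial at $v$ if $\eta$ is a $p$-th power at all places above $v$. It is unramified at $\q$ if $\eta$ is a unit above $\q$.
\item If $\sigma_\q=\sigma$ and $\eta$ is a unit at the primes above $\q$ other than $\fP$, then $z_\eta(x)(\iota_\q)=\mathrm{ord}_\fP(\eta)x$.
\item There is a $u\in\Lambda$, independent of $T$ and $x$, with $z_\eta(x)(\phi_\q)=ux$. If $E=F$ and $\eta$ is a unit above $\q$, we may take $u=\sum_{\gamma\in\langle\sigma_\q\rangle\backslash\Gamma}(\eta/\gamma^{-1}\fP)\gamma$. If $E=F$ and $\sigma_\q=1$, we may take $u=\sum_\gamma[\gamma\eta](\phi_\q)\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the double coset formula for the restriction of a corestriction \cite[\S I.5]{NSW}. On cocycles, a corestriction is a sum of $\Gamma$-translates of values, which gives $u$. On unramified local classes it is the projection $T\to T_{\sigma_\q}$ when $E=F$.
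\end{proof}

Thus for $E=F$ we can make $z_\eta(x)(\phi_\q)=ux$ in $T_{\sigma_\q}$, for any given $u$, by prescribing the residue symbols of $\eta$ above $\q$.

\begin{defn}
An integer $\varpi$ of $F$ is \emph{good} if it is totally positive, is congruent to $1$ modulo $p^4$ and modulo every prime above $\Sigma$, and generates a prime $\fP$ above a prime $\p\notin\Sigma$ that splits completely in $F$. We choose the embedding at $\p$ to give $\fP$. The \emph{spin} of $\varpi$ is $\sum_{\gamma\ne1}(\gamma\varpi/\fP)\gamma\in\Lambda$.
\end{defn}

A good element is a $p$-th power at all places above $\Sigma$. The treatment of involutions in the next lemma follows \cite{FIMR}.

\begin{lem}\label{even}
The spin of a good element lies in $\Lambda^+$.
\end{lem}

\begin{proof}
Power reciprocity gives $(\gamma\varpi/\fP)=(\varpi/\gamma\fP)=(\gamma^{-1}\varpi/\fP)$, so the spin is fixed by $*$. Let $p=2$, and let $\gamma$ have order $2$ and fixed field $E$. Put $a=(\varpi+\gamma\varpi)/2$, $N=\varpi\cdot\gamma\varpi$ and $\Delta=a^2-N$, so that $F=E(\sqrt\Delta)$. We compute the Hilbert symbols $(a,-\Delta N)_v$ over $E$.

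At finite places above $\Sigma$, $a$ is a square. At a real place, either $\Delta>0$ and $a>0$, or $\Delta<0<N$. At any other place $v$ not below $\fP$, $N$ is a unit and $\Delta$ has even valuation. There either $a$ is a unit, or $-\Delta N\equiv N^2$ is a square. So the symbol is trivial at all these places, and hence also at the place below $\fP$. At that place it equals $(2\gamma\varpi/\fP)$. Since $(2/\fP)$ is trivial by reciprocity, so is $(\gamma\varpi/\fP)$.
\end{proof}

A \emph{prescription} requires an element to be a unit with a given residue symbol at each of finitely many primes of $F$ not above $\Sigma$. It is \emph{refined} by adding requirements at further primes.

\begin{lem}\label{dense}
For every prescription there are a refinement $\theta$ and an $s\in\Lambda^+$ such that every refinement of $\theta$ is met by a good element of spin $s$.
\end{lem}

\begin{proof}
Otherwise we could exclude the finitely many spins one after another, and reach a prescription met by no good element. But every ray class contains infinitely many primes of degree one.
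\end{proof}

\begin{thm}\label{deform}
In the setting of Definition \ref{defsel}, there are infinitely many split enlargements $\chi'$ of $\chi$ such that $\Sel(\chi',T)\cong\Sel(\chi,h,T)$ for all submodules $T\subseteq M$.
\end{thm}

\begin{proof}
\emph{Step 1: adding variables.} Let $Y$ be a free right $\Lambda$-module with a Hermitian form $\{\ ,\ \}$, linear in the second argument, which is the orthogonal sum of the following parts:
\begin{itemize}
\item a part with basis $e_i$ ($i\in I$) and Gram matrix $h$;
\item a part with basis $y_\q,y'_\q$ ($\q\in Q$) and Gram matrix $\left(\begin{smallmatrix}-h|_{Q\times Q}&1\\1&0\end{smallmatrix}\right)$;
\item two hyperbolic planes, with bases $a_1,b_1$ and $a_2,b_2$.
\end{itemize}
Let $Y'$ be spanned by all these basis vectors except the $e_\q$ with $\q\in Q$. The last two parts are unimodular. So $\Sel(\chi,h,T)$ is the space of pairs $(c,\xi)$, where $c$ satisfies the local conditions outside $Q$, and $\xi\in Y\otimes_\Lambda T$ satisfies
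$$
\xi\equiv\sum_{\q} e_\q\otimes c(\iota_\q)\bmod Y'\otimes T,\qquad \{Y',\xi\}=0,\qquad L_\q c+\{e_\q,\xi\}=0.
$$
Here we may replace $e_\q$ by $\tilde e_\q:=e_\q+y_\q$, and all $\{\tilde e_\q,\tilde e_{\q'}\}$ vanish. For any basis $(v_i)$ of $Y'$, the equations therefore become equations in $c$ and unknowns $x_i\in T$:
\begin{equation}\label{system}
L_\q c+\sum_i\{\tilde e_\q,v_i\}x_i=0,\qquad\sum_\q\{v_i,\tilde e_\q\}c(\iota_\q)+\sum_j\{v_i,v_j\}x_j=0.
\end{equation}

\emph{Step 2: a basis that matches the spins.} Choose a basis $w_1,\dots,w_N$ of the $\Fp$-span of the $e_j$ ($j\in Q'$), $y_\q$ and $y_\q'$ whose sum is the nonzero vector $\sum_{Q'}e_jk_j-\sum_Qy_\q k_\q$. Put $w_0=0$. For $0\le i\le N$, take a prescription which forces $z_\varpi(x)(\phi_\q)=\{\tilde e_\q,w_i\}x$ for all $\q\in Q$. Let $\theta_i$ and $s_i$ be given by Lemma \ref{dense}. Since $s_i$ and $\{w_i,w_i\}$ lie in $\Lambda^+$, there is a $u_i\in\aug$ with
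$$
\{w_i,w_i\}+u_i+u_i^*\equiv s_i\pmod{\Fp}.
$$
Define
\begin{gather*}
v_1=w_1-(N-1)a_1-b_1-b_2-a_2u_1,\qquad v_i=w_i+a_1+b_1u_i\quad(2\le i\le N),\\
v_{N+1}=a_1+b_1u_0,\quad v_{N+2}=a_2+b_2u_0,\quad v_{N+3}=b_1-v_{N+2},\quad v_{N+4}=b_2-v_{N+1}.
\end{gather*}
The last four vectors are a basis of the two planes, so the $v_i$ are a basis of $Y'$. For $i>N$ put $(w_i,\theta_i,s_i)=(w_0,\theta_0,s_0)$. Then $\{\tilde e_\q,v_i\}=\{\tilde e_\q,w_i\}$ and $\{v_i,v_i\}\equiv s_i\pmod{\Fp}$ for all $i$. Modulo $Y\aug$ we have $\sum_Q\tilde e_\q k_\q+\sum v_i\equiv\sum_Ie_ik_i$. As $\epsilon(h)k=0$, it follows that
\begin{equation}\label{radical}
\epsilon\Big\{y,\ \sum_\q\tilde e_\q k_\q+\sum_iv_i\Big\}=0\qquad\text{for all }y\in Y.
\end{equation}

\emph{Step 3: the twist.} Choose good elements $\varpi_1,\dots,\varpi_{N+4}$ in turn, above distinct primes $\p_i$ that lie below no prime involved in any $\theta_j$. Write $z_i,\iota_i,\phi_i$ for $z_{\varpi_i},\iota_{\p_i},\phi_{\p_i}$. We require that $\varpi_i$ meet $\theta_i$, have spin $s_i$, and satisfy
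\begin{equation}\label{symbols}
z_i(x)(\phi_j)=\{v_j,v_i\}x
\end{equation}
for $j<i$. By Lemma \ref{dense} there are infinitely many choices. Replacing $\phi_i$ by $\phi_i\iota_i$ adds $x$ to $z_i(x)(\phi_i)$, so we can choose $\phi_i$ such that \eqref{symbols} holds for $j=i$.

Suppose that $c$ is a global class unramified at $\p_i$. Apply the reciprocity law and \eqref{tame} to $c$ and $z_i(x')$, for $x'\in T^\vee$. With $c=z_j(x)$ and $j<i$, this proves \eqref{symbols} for the remaining pairs. With $c$ unramified outside $\Sigma\cup Q$, it gives
$$
c(\phi_i)=\sum_\q\{v_i,\tilde e_\q\}c(\iota_\q).
$$
These formulas also hold for the trivial module $\Fp$. Put $\chi':=\chi+\sum z_i(1)$. By \eqref{radical}, $\chi'$ kills every $\phi_\q$ and every $\phi_i$. So $\chi'$ is a split enlargement of $\chi$, and its local condition at $\p_i$ is vanishing at $\phi_i$. A class unramified outside $\Sigma\cup Q(\chi')$ is uniquely $c+\sum z_i(x_i)$ with $c$ unramified at the $\p_i$. It lies in $\Sel(\chi',T)$ exactly when $c$ satisfies the local conditions of $\chi$ outside $Q$ and \eqref{system} holds.
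\end{proof}

\section{Increasing the Selmer rank}

Fix $\chi$ and a finite Galois extension $\Omega/K$ that contains $F$ and is unramified outside $\Sigma$. We construct an infinite sequence of \emph{blocks} $b$. Each consists of four new primes and a character $\psi_b$ ramified exactly at these primes. Each has a \emph{type} in $\Gal(\Omega/K)$, and every type is used infinitely often.

Let the next type have image $\sigma\in\Gamma$, with fixed field $E$. The field cut out by the earlier characters $\psi_{b'}$ is linearly disjoint from $\Omega$, by ramification. So infinitely many primes split in it and have the given type as Frobenius. Choose four of them, $\q_0,\dots,\q_3$, such that the corresponding primes $\fP_j$ of $E$ lie in one sufficiently small ray class. Then $\fP_j/\fP_0=(\eta_j)$, where $\eta_j$ is a $p$-th power at all places above $\Sigma$, $Q(\chi)$ and the earlier blocks. Put
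$$
Z_b:=\Big\{x\in(M^\sigma)^4:\sum_{j=0}^3 x_j=0\Big\},\qquad z_b(x):=\sum_{j=1}^3z_{\eta_j}(x_j).
$$
Then $z_b(x)(\iota_{\q_j})=x_j$ for $0\le j\le3$. The same formula for the module $\Fp$ defines $\psi_b:=z_b(-1,1,-1,1)$. This character is trivial at the primes of all other blocks. Using the maps $L_\q$ of $\chi+\psi_b$, define a bilinear form on $Z_b$ by
$$
\beta_b(x,x'):=\sum_{j=0}^3(L_{\q_j}z_b(x),x_j').
$$
It is symmetric by Lemma \ref{local} and the reciprocity law.

\begin{lem}\label{blocks}
Take a nonempty finite set of blocks and $l\ge0$. Let $X=\bigoplus_b(M^{\sigma_b})^4\oplus M^l$. Let $k$ be $(-1,1,-1,1)$ on each block and $0$ on the last $l$ coordinates, and let $h$ be admissible for $k$. Let $C:X\to M^{l'}$ be given by a matrix over $\Lambda$ with $\epsilon(C)k=0$, and suppose that $Y:=\ker C\subseteq\bigoplus Z_b\oplus M^l$. Then infinitely many split enlargements $\chi'$ of $\chi+\sum\psi_b$ satisfy
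$$
r(\chi')=r(\chi)+\dim\coker C+\dim\rad\Big(\big(\textstyle\sum\beta_b+h\big)|_Y\Big).
$$
\end{lem}

\begin{proof}
Apply Theorem \ref{deform} to $\chi+\sum\psi_b$, with $l+l'$ formal indices and the matrix $\left(\begin{smallmatrix}h&C^*\\C&0\end{smallmatrix}\right)$, extended by zero on $Q(\chi)$. Extend $k$ by zero on the $l'$ additional indices. Let $x\in X$ and $\lambda\in M^{l'}$ be the coordinates of a solution. The equations are
$$
Cx=0,\qquad L_\q c=0\ \ (\q\in Q(\chi)),\qquad Lc+hx+C^*\lambda=0\ \text{ in }X^\vee,
$$
where $L$ collects the $L_\q$ of the blocks. The first two say that $x\in Y$ and $c=c_0+\sum z_b(x_b)$ with $c_0\in\Sel(\chi,M)$.

Let $x'\in Z_b$. Then $(Lc',x')=0$ if $c'=c_0$ or if $c'$ comes from an earlier block, by the reciprocity law for $c'$ and $z_b(x')$. The same holds if $c'$ comes from a later block, since $c'$ is then trivial at the primes of $b$. So the restriction of $Lc$ to $Y$ is $\sum\beta_b(x_b,\cdot)$. Finally, the image of $C^*$ is the annihilator of $Y$, and its kernel is dual to $\coker C$.
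\end{proof}

Now take $\Omega=F$. For each $\sigma$, keep only an infinite set of blocks of type $\sigma$ that have the same form. Use $x_1,x_2,x_3$ as coordinates on $Z_b$. One block of each type then gives a self-adjoint map
$$
\beta:Z:=\bigoplus_{\sigma\in\Gamma}(M^\sigma)^3\longrightarrow Z^\vee=\bigoplus_{\sigma\in\Gamma}(M_\sigma)^3.
$$
The $j$-th row of its $\sigma$-component is $(L_{\q_j}-L_{\q_0})z_b$. By Lemma \ref{cores}, its entries lie in $\Lambda+\Fp\delta_\sigma$, and those off the diagonal lie in $\Lambda-\delta_\sigma$. Hence
\begin{equation}\label{commutant}
R=\{\rho\in\End_\Gamma(M):\rho\beta=\beta\rho\}.
\end{equation}

\begin{defn}
A \emph{system of size $N\ge1$} is a pair of maps
$$
P:Z^N\oplus M^l\to(Z^\vee)^N\oplus M^{l'},\qquad\Pi:Z^N\oplus M^l\to M^{l''},
$$
where $P=\beta^{\oplus N}+P_0$ with $P_0$ given by a matrix over $\Lambda$, and $\Pi$ is given by a matrix over $\Fp$. With $g(x,x'):=(\Pi x,\Pi x')$, put
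$$
j(P,\Pi):=\dim\coker P+\dim\rad(g|_{\ker P}).
$$
\end{defn}

\begin{lem}\label{systems}
There is a $j_0\ge0$, depending only on $\Gamma$, $M$ and $\beta$, such that $r(\chi)+Nj_0+j(P,\Pi)$ occurs infinitely often for every system of size $N$. If $M$ is simple and nontrivial and $m\mid N$, then so does $r(\chi)+j(P,\Pi)$.
\end{lem}

\begin{proof}
Put $\nu=2p-1$. Use $N\nu$ blocks of each type and $l+l'$ further coordinates. Then $\bigoplus Z_b\oplus M^{l+l'}$ is the orthogonal sum of
$$
Y_0=(Z^N\otimes\bu\oplus M^l)\oplus(Z^N\otimes\bu'\oplus M^{l'})\quad\text{and}\quad Y_1=Z^N\otimes\langle\bu,\bu'\rangle^\perp.
$$
The projection to $Y_0$ is given by dot products with $\bu'$ and $\bu$, so by a matrix over $\Fp$ that kills $k$. The pullback $h$ of $\left(\begin{smallmatrix}\Pi^*\Pi&P_0^*\\P_0&0\end{smallmatrix}\right)$ along it is therefore admissible. On $Y_0$ the form $\sum\beta_b+h$ is $\left(\begin{smallmatrix}g&P^*\\P&0\end{smallmatrix}\right)$, whose radical has dimension $j(P,\Pi)$. Apply Lemma \ref{blocks}, letting $C$ add up the four coordinates in each block. This gives the first assertion, with
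$$
j_0=\nu\sum_\sigma\dim(M/M^\sigma)+(\nu-2)\dim\ker\beta.
$$

If $M$ is simple and nontrivial, then $\mathbf E:=\End_\Gamma(M)$ is a field and $\aug$ maps onto $\End_{\mathbf E}(M)$. If $m\mid N$, then $X/Y_0$ is $\mathbf E$-isomorphic to a power of $M$. So we may instead take $C$ surjective, with kernel $Y_0$ and entries in $\aug$.
\end{proof}

\begin{prop}\label{up}
There is a bounded $B_1$ such that $r(\chi)+dj$ occurs infinitely often for all $j\ge B_1$.
\end{prop}

\begin{proof}
The numbers $Nj_0+j(P,\Pi)$ form a semigroup, by taking direct sums of systems. Given $p$ and $m$, there are finitely many possibilities for this semigroup. So it suffices to show that its greatest common divisor divides $d$.

Take unknowns $\rho(v)\in M$ for $v\in M$, and $\rho(z)\in Z$ for $z\in Z$. Impose the following equations: $v\mapsto\rho(v)$ is additive and equivariant; each coordinate of $\rho(z)$ is $\rho$ of that coordinate of $z$; and $\beta\rho(z)=\rho(\beta z)$, where the right side is computed coordinatewise on a lift of $\beta z$. These define a map $P$ of size $|Z|$, whose kernel is $R$ by \eqref{commutant}.

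Let $D=\sum_{i=1}^aRv_i\subseteq M^l$. Take $a$ copies of $P$, and put $\Pi(\rho_1,\dots,\rho_a)=\sum\rho_i(v_i)$. Then $\Pi$ maps the kernel onto $D$, so
$$
j(P^{\oplus a},0)-j(P^{\oplus a},\Pi)=\dim D/(D\cap D^\perp).
$$
Thus each number in the definition of $d$ is a difference of two elements of the semigroup.
\end{proof}

\begin{prop}\label{simple}
If $p$ is odd and $M$ is simple and nontrivial, then $d=\dim R$, and $r(\chi)+d$ occurs infinitely often.
\end{prop}

\begin{proof}
The ring $R$ is a subfield of the finite field $\mathbf E$, so it is stable under adjoints. Hence $\dim R$ divides $d$. If $(v,v)\neq0$, then $Rv$ is nondegenerate, so $d=\dim R$. Let $w\in\End_R(M)$ be the orthogonal projection with kernel $Rv$.

Choose $\mathbf E$-isomorphisms $Z^m\cong M^a\cong(Z^\vee)^m$. They turn $\beta^{\oplus m}$ into a matrix over $\End(M)$. Its entries and $\End_{\mathbf E}(M)$ generate an algebra that acts irreducibly and has commutant $R$, by \eqref{commutant}. This algebra is therefore $\End_R(M)$. So $wx$ can be computed from $x\in M$ in finitely many steps, each applying either an $\mathbf E$-linear map or $\beta^{\oplus m}$ to earlier results. We may assume that $\beta^{\oplus m}$ is used at least once.

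Introduce an unknown for each result, a fresh unknown in $Z^m$ for each input of $\beta^{\oplus m}$, and the equations that define them. This gives a triangular map $P$, of size divisible by $m$. It is surjective, and its kernel is parametrized by $x$. Let $\Pi$ select the unknown $wx$. Then $j(P,\Pi)=\dim Rv$, and Lemma \ref{systems} applies.
\end{proof}

\section{Decreasing the Selmer rank}

To keep the residue class of the rank, we use deformations whose effect is given exactly by their first-order term.

\begin{lem}\label{exact}
Let $\Phi,H:V\to V'$ be linear maps of finite-dimensional spaces. Choose complements of the kernel and the image of $\Phi$. Let $\theta:V'\to V$ invert $\Phi$ from its image to the first complement, and vanish on the second. If $H\theta H=0$, then
$$
\dim\ker(\Phi+H)=\dim\ker\Phi-\mathrm{rank}(H:\ker\Phi\to\coker\Phi).
$$
\end{lem}

\begin{proof}
Write $\Phi=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $H=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. Then $a^2$, $ab$, $ca$ and $cb$ vanish. So $1+a$ is invertible, and its Schur complement is $e-c(1-a)b=e$.
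\end{proof}

\begin{prop}\label{down}
There is a bounded $B_2$ such that every $\chi$ has a split enlargement $\chi'$ with $r(\chi')\equiv r(\chi)\pmod m$ and $r(\chi')\le t(\chi)+B_2$.
\end{prop}

\begin{proof}
Let $\Omega$ be the maximal elementary abelian $p$-extension of $F$ unramified outside $\Sigma$. For each type in $\Gal(\Omega/F)$ take $m$ blocks with the same form. Apply Lemma \ref{blocks} with $l=0$, $h=0$, and $C$ adding up the coordinates in each block. We obtain a split enlargement with the same rank modulo $m$, for which every element of $\Gal(\Omega/F)$ is the Frobenius of a ramified prime. Among all such enlargements choose one that minimizes $\sum_T\dim\Sel(\cdot,T)$, and rename it $\chi$. Put $Q=Q(\chi)$. We show that $r(\chi)-t(\chi)$ is bounded.

\emph{Step 1: a regular space of linear forms.} Let $U$ run over the groups $\Sel(\chi,T)$ and $\Sel^*(\chi,T)$, and let $W$ be the coefficient module $T$ or $T^\vee$ of $U$. Let $n_0$ be the number of these groups. Put $e=4m^4n_0$, and fix a bounded $\rho$ with $n_0p^{2m^2-\rho}<p^{-2e}$. For $\ell\in\Fp^Q$ and $c\in U$, put $\ell(c):=\sum_\q\ell_\q c(\iota_\q)\in W$.

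Start with $V=\{\ell:\sum\ell_\q k_\q=0\}$. Each $\xi\in W^\vee$ gives a bilinear form $\xi(\ell(c))$ on $V\times U$. As long as one of these forms is nonzero of rank less than $\rho$, replace $V$ by its left kernel. Each form is used at most once. So we end with a $V$ of bounded codimension in $\Fp^Q$, on which every form is zero or has rank at least $\rho$. Let $D_U\subseteq W$ be the $\Fp$-span of the $\ell(c)$ with $\ell\in V$ and $c\in U$.

\emph{Step 2: the image of $U$ in $H^1(K,W/\Lambda D_U)$ has bounded dimension.} The vector $(c(\iota_\q))_{\q}$, taken modulo $\Lambda D_U$, lies in $V^\perp\otimes W/\Lambda D_U$. This space has bounded dimension. If the vector is zero, the image of $c$ is unramified outside $\Sigma$. It is then trivial at each $\q\in Q$ that splits completely in $F$, since the local condition there gives $c(\phi_\q)=0$. So it vanishes on $\Gal(\Omega/F)$, and lies in $H^1(\Gamma,W/\Lambda D_U)$. This group also has bounded dimension.

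\emph{Step 3: $\Lambda D_{\Sel(\chi,T)}$ is orthogonal to $D_{\Sel^*(\chi,T)}$ for every $T$.} Choose $\theta_T$ for the map $\Phi_T$ of \eqref{pt} as in Lemma \ref{exact}. For $y\in T$, let $\ell^*y$ be the element of the target of $\Phi_T$ that is zero at $\Sigma$, and is the unramified class with value $\ell_\q y$ at $\q\in Q$. We claim that there are $\ell_1,\dots,\ell_{2m}\in V$ such that
\begin{itemize}
\item[(a)] $\ell_i\theta_T\ell_j^*=0$ in $\End(T)$ for all $i$, $j$ and $T$;
\item[(b)] $(\ell_1,\dots,\ell_{2m}):U\to D_U^{2m}$ is surjective for all $U$.
\end{itemize}
Condition (a) consists of at most $e$ homogeneous quadratic equations. By Warning's second theorem \cite{Wa}, such equations hold on a proportion at least $p^{-2e}$ of $V^{2m}$. By Step 1, a given nonzero functional on $D_U^{2m}$ kills the image of $U$ for a proportion at most $p^{-\rho}$. So (b) fails for a proportion at most $n_0p^{2m^2-\rho}$. This proves the claim.

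For $\gamma\in\Gamma$, the expression
$$
H=\sum_{i=1}^m\big(\ell_{2i}^*\,\gamma\,\ell_{2i-1}+\ell_{2i-1}^*\,\gamma^{-1}\ell_{2i}\big)
$$
defines an admissible $Q\times Q$ matrix $h$, and $\Sel(\chi,h,T)=\ker(\Phi_T+H)$. By (a), $H\theta_TH=0$. So by Lemma \ref{exact} and the duality for \eqref{pt}, the difference $\dim\Sel(\chi,T)-\dim\Sel(\chi,h,T)$ is the rank of the pairing
$$
(c,c')\mapsto\sum_{i=1}^m\big((\gamma\ell_{2i-1}(c),\ell_{2i}(c'))+(\gamma^{-1}\ell_{2i}(c),\ell_{2i-1}(c'))\big)
$$
on $\Sel(\chi,T)\times\Sel^*(\chi,T)$. By (b), this rank is $m(a_T(\gamma)+a_T(\gamma^{-1}))$, where $a_T(\gamma)$ is the rank of the pairing between $\gamma D_{\Sel(\chi,T)}$ and $D_{\Sel^*(\chi,T)}$. Theorem \ref{deform} therefore gives a split enlargement in which every $\dim\Sel(\cdot,T)$ drops by this nonnegative multiple of $m$. By minimality, all $a_T(\gamma)$ vanish.

\emph{Step 4: conclusion.} Put $T_0=M$ and $T_{i+1}=\Lambda D_{\Sel(\chi,T_i)}\subseteq T_i$. A class of $\Sel(\chi,T_i)$ that dies in $H^1(K,T_i/T_{i+1})$ comes from $\Sel(\chi,T_{i+1})$. So Step 2 bounds $\dim\Sel(\chi,T_i)-\dim\Sel(\chi,T_{i+1})$ from above. After at most $m$ steps we reach a $T$ with $T=\Lambda D_{\Sel(\chi,T)}$. Then $D_{\Sel^*(\chi,T)}=0$ by Step 3, so $\Sel^*(\chi,T)$ has bounded dimension by Step 2. Now \eqref{gw} shows that $r(\chi)$ exceeds $\tau(\chi,T)$ by at most a bounded amount.
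\end{proof}

Since $d\mid m$, Propositions \ref{down} and \ref{up} together give the main theorem, with $B=B_2+mB_1$.

\begin{thm}\label{main}
There is a constant $B=B(p,m)$ such that for every $\chi$, every $r\ge t(\chi)+B$ with $r\equiv r(\chi)\pmod d$ occurs infinitely often.
\end{thm}

\begin{cor}
Let $J$ be the Jacobian of $C_{p,f}$, with $p\nmid n$. Then $A_J$ contains all sufficiently large integers in each of the following cases.
\begin{enumerate}
\item $p$ is odd and $\Gal(f)$ is doubly transitive.
\item $p=2$, $n\equiv3\pmod4$, $K$ has a real embedding, and $f$ has exactly two irreducible factors over some extension of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Use Lemma \ref{dsmall}. In the second case both parities occur, by \cite[Corollary 7.6]{Yu}.
\end{proof}

\section{Selmer ranks in the multiplicity-free case}

In this section $J$ is the Jacobian of $C_{p,f}$, and we assume $(\ast)$. Then $M^\Gamma=0$, and $M\otimes\Fb=\bigoplus_aM_a$ with the $M_a$ simple, nontrivial and distinct. So $\aug\otimes\Fb$ maps onto $\prod\End(M_a)$. Write $M_{a^*}$ for the dual of $M_a$, and let $s$ be the number of sets $\{a,a^*\}$.

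\begin{lem}\label{step}
If $D\subseteq M$ is nondegenerate and stable under $\End_\Gamma(M)$, then $r(\chi)+\dim D$ occurs infinitely often. If all summands of $M$ are self-dual, then $t(\chi)=0$.
\end{lem}

\begin{proof}
The orthogonal projection with kernel $D$ commutes with $\End_\Gamma(M)$, so it is induced by some $u\in\aug$. Apply Theorem \ref{deform} with one formal index $j$, with $k_j=1$ and $h_{jj}=u^*u$, and with all other entries zero.

If all summands are self-dual, every submodule $T$ is nondegenerate. Under $T\cong T^\vee$ we then have $\Sel(\chi,T)\subseteq\Sel^*(\chi,T)$. So $\tau(\chi,T)\le0$ by \eqref{gw}.
\end{proof}

Call a submodule $T$ \emph{stable} if $\delta_\sigma T^\sigma\subseteq T_\sigma$ for all $\sigma$. For such $T$, Lemma \ref{local} shows that only the places of $\Sigma$ contribute to $\tau(\chi,T)$.

Given $\chi$, choose $\chi_1$ with the same restrictions at $\Sigma$, such that $Q=Q(\chi_1)$ has two properties:
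\begin{itemize}
\item[(a)] each $\sigma\in\Gamma$ equals $\sigma_\q$ for more than $\dim H^1(K_\Sigma/K,M)+m$ primes $\q\in Q$;
\item[(b)] no nonzero class in $H^1(K_\Sigma/K,M)$ is trivial at all primes of $Q$.
\end{itemize}
To see that this is possible, note that $H^1(K,M)$ embeds in $H^1(K[x]/(f),\Fp)$ by Shapiro's lemma. So each nonzero class is nontrivial at infinitely many primes. Any infinite set of primes contains two new primes whose ratio has a generator that is a $p$-th power at $\Sigma$. We add the Kummer characters of such generators to $\chi$.

Let $\cH\subseteq H^1(K,M)$ be defined by the local conditions of $\chi_1$ outside $Q$. Put $X=\bigoplus_QM^{\sigma_\q}$ and $X'=\bigoplus_QM_{\sigma_\q}$. Define $x:\cH\to X$ and $L:\cH\to X'$ by $x(c)=(c(\iota_\q))$ and $Lc=(L_\q c)$. Subscripts $T$ and $a$ on $X$ and $X'$ denote the parts belonging to $T$ and $M_a$. By (b), the map $(x,L)$ is injective. By (b) and the Greenberg--Wiles formula, every stable $T$ satisfies
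\begin{equation}\label{relaxed}
\dim(\cH\cap H^1(K,T))=\tau(\chi,T)+\dim X_T.
\end{equation}
In particular $\dim\cH=\dim X$. Lemma \ref{local} and the reciprocity law give
\begin{equation}\label{symm}
(Lc,x(c'))=(x(c),Lc')\qquad(c,c'\in\cH).
\end{equation}

Let $\cD$ be the space of maps $X\to X'$ given by $u+u^*$, with $u$ a matrix over $\aug$. These matrices are admissible, and $\Sel(\chi_1,h,M)=\ker(L+hx)$ for $h\in\cD$. The space $\cD\otimes\Fb$ is spanned by the maps
\begin{equation}\label{ranktwo}
y\mapsto(\lambda,y)\mu+(\mu,y)\lambda\qquad(\lambda\in X'_a,\ \mu\in X'_{a^*}).
\end{equation}

\begin{lem}\label{rational}
The minimum $\rho$ of $\dim\ker(L+hx)$ over $\cD\otimes\Fb$ is attained on $\cD$.
\end{lem}

\begin{proof}
By Galois descent, we can choose bases of the $X'_a$ whose union is permuted by Frobenius. The corresponding nonzero maps \eqref{ranktwo} form a basis of $\cD\otimes\Fb$ that is permuted by Frobenius. We claim that there is a nonzero polynomial, of degree at most $p-1$ in each coordinate, such that the minimum is attained wherever it does not vanish. For odd $p$ a minor of $L+hx$ will do, since the basis vectors have rank at most $2$.

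Let $p=2$. The groups $H^1(K_v,M)$ carry quadratic forms that refine the Tate pairing, vanish on every $\alpha_v(\chi)$, and have sum zero on global classes (\cite[\S4]{PR}, \cite[Lemma 5.8, Theorem 5.10]{Yu}). At $\q\in Q$ the form vanishes on $\ker L_\q$ and on the unramified classes, so it equals $(L_\q c,c(\iota_\q))$. Hence the image of $\cH$ in $X\oplus X'$ is Lagrangian for the hyperbolic quadratic form. It is thus $\{(y,\beta y+y'):y\in Y^\perp,\ y'\in Y\}$, for some subspace $Y\subseteq X'$ and some alternating $\beta:X\to X'$. So $\ker(L+hx)$ is the radical of the alternating form $\left(\begin{smallmatrix}\beta+h&i\\i^*&0\end{smallmatrix}\right)$ on $X\oplus Y$, where $i:Y\to X'$ is the inclusion. A principal Pfaffian of this form has degree at most $1$ in each coordinate, which proves the claim.

Along a Frobenius orbit of length $e$, the points of $\cD$ have coordinates $z,z^p,\dots,z^{p^{e-1}}$ with $z\in\F_{p^e}$ arbitrary. This substitution keeps the monomials of our polynomial distinct, and gives degree less than $p^e$ in $z$. So the polynomial does not vanish on all of $\cD$.
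\end{proof}

The next proof uses a standard fact about spaces of matrices (compare \cite{Lo}). If $\Phi$ has maximal rank on a line $\Phi+zH$ over an infinite field, then
\begin{equation}\label{first}
H(\ker\Phi)\subseteq\mathrm{im}\,\Phi.
\end{equation}
Indeed, in the block notation of Lemma \ref{exact}, the Schur complement $ze+O(z^2)$ must vanish.

\begin{prop}\label{min}
There are infinitely many $\chi'$ that agree with $\chi$ at $\Sigma$ and satisfy $r(\chi')\le t(\chi)$ if $p$ is odd, or $r(\chi')\le t(\chi)+s$ if $p=2$.
\end{prop}

\begin{proof}
By Theorem \ref{deform} and Lemma \ref{rational} it suffices to bound $\rho$. We work over $\Fb$. On the dense open set $O$ where $\ker(L+hx)$ has dimension $\rho$, these kernels form a vector bundle. Let $I$ be the set of $a$ such that $x(c)_a\ne0$ for some $c$ in one of the kernels. This set is stable under Frobenius, so $\bigoplus_{a\in I}M_a$ comes from a submodule $T\subseteq M$. Since $O$ is irreducible, we can choose $h\in O$ and $c\in\ker(L+hx)$ with $x(c)_a\ne0$ for all $a\in I$. Let $s'\le s$ be the number of sets $\{a,a^*\}$ contained in $I$.

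Suppose that $p$ is odd. For $h'\in\cD\otimes\Fb$, \eqref{first} gives $h'x(c)=(L+hx)c'$ for some $c'$. Then $(h'x(c),x(c))=0$ by \eqref{symm}. Taking for $h'$ the maps \eqref{ranktwo}, we find that $s'=0$.

For any $p$, put $\cH_T=\{c'\in\cH:x(c')\in X_T,\ Lc'\in X'_T\}$. It contains the kernels for all points of $O$. So the restriction $L+hx:\cH_T\to X'_T$ also has maximal rank. By \eqref{first}, its image contains the values of the maps \eqref{ranktwo} at $x(c)$. These values span $X'_a$ if $a\in I$ and $a^*\notin I$. They span a subspace of codimension at most $1$ in $X'_a+X'_{a^*}$ if $a,a^*\in I$. Hence
\begin{equation}\label{rho}
0\le\rho\le\dim\cH_T-\dim X_T+s'.
\end{equation}

The space $\cH_T$ maps to $H^1(K_\Sigma/K,M/T)$. A class $c'$ in the kernel lies in $H^1(K,T)$, and satisfies $\delta_{\sigma_\q}c'(\iota_\q)\in T_{\sigma_\q}$ for all $\q\in Q$. It is determined by $x(c')$ up to $H^1(K_\Sigma/K,T)$. If $T$ were not stable, (a) would therefore give $\dim\cH_T<\dim X_T-m$, contradicting \eqref{rho}. So $T$ is stable. Then the image of $\cH_T$ in $H^1(K_\Sigma/K,M/T)$ is locally trivial on $Q$, and so is zero by (b). Now \eqref{relaxed} and \eqref{rho} give $\rho\le\tau(\chi,T)+s'$.
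\end{proof}

\begin{thm}\label{odd}
Suppose that $p$ is odd. Then $\min A_J=t_J$. If some summand of $M$ is self-dual and absolutely simple, then every $r\ge t_J$ occurs infinitely often. If $M$ is simple, then every nonnegative multiple of $d$ occurs infinitely often.
\end{thm}

\begin{proof}
By Lemma \ref{lower} and Proposition \ref{min}, the least rank is $t_J$ and it occurs infinitely often. For the second assertion, apply Lemma \ref{step} repeatedly to an anisotropic line in the given summand. For the third, note that $t_J=0$ and apply Proposition \ref{simple} repeatedly.
\end{proof}

\begin{thm}\label{two}
Suppose that $p=2$. Then $t_J\le\min A_J\le t_J+s$. If $s=1$, then $r\in A_J$ if and only if $r\ge t(\chi)$ and $r\equiv r(\chi)\pmod2$ for some $\chi$, and each such $r$ occurs infinitely often.
\end{thm}

\begin{proof}
The inequalities and the necessity follow from Lemma \ref{lower} and Proposition \ref{min}. For $\Sigma$ large enough, the parity of $r(\chi)$ depends only on the restrictions of $\chi$ at $\Sigma$ \cite[Proposition 7.3]{Yu}. So if $s=1$ and $r$ is as stated, Proposition \ref{min} gives infinitely many twists whose rank is at most $r$ and has the parity of $r$.

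It remains to find a plane $D$ as in Lemma \ref{step}. If $\End_\Gamma(M)=\F_2$, any nondegenerate plane will do. Otherwise $\End_\Gamma(M)=\F_2+\F_2\omega$ with $\omega+\omega^*=1$. The quadratic form $(\omega v,v)$ is nonzero, since its polar form is the Weil pairing. Take $D=\langle v,\omega v\rangle$ with $(\omega v,v)=1$.
\end{proof}

\section{Examples}

\begin{exa}
Let $p\nmid n$. If $\Gal(f)$ has a transitive abelian normal subgroup $H$, then $M\otimes\Fb$ is the sum of the nontrivial characters of $H$. Its simple summands correspond to the orbits of $\Gal(f)$ on these characters, so $(\ast)$ holds. For odd $p$, Theorem \ref{odd} gives $A_J=\Z_{\ge0}$ for all doubly transitive affine groups, and for dihedral groups of even degree.

Let $p=2$, let $n\equiv3\pmod 8$ be prime, and let $\Gal(f)=\F_n\rtimes(\F_n^\times)^2$. There are two orbits, exchanged both by duality and by Frobenius. So $M$ is simple and $s=1$. If $K$ has a real embedding, Theorem \ref{two} gives $A_J=\Z_{\ge0}$.
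\end{exa}

\begin{exa}\label{cm}
Let $p$ and $n$ be odd primes, with $p$ a primitive root modulo $n$. Suppose that $\zeta_n\in K$ and that $f=x^n-a$ is irreducible. Then $M$ is simple. The automorphism $x\mapsto\zeta_nx$ makes every Selmer group a vector space over $R=\F_{p^{n-1}}$. So $d=n-1$, and Theorem \ref{odd} gives $A_J=(n-1)\Z_{\ge0}$.
\end{exa}

Our last example uses the imbalance between the $2$-adic and the complex places that Klagsbrun \cite{Kl} exploited for elliptic curves with a point of order $2$.

\begin{prop}\label{counter}
There are a polynomial $f$ of degree $7$, a constant $c$, and number fields $K$ of unbounded degree, each with a real embedding, such that $f$ is irreducible over $K$ and every quadratic twist of the Jacobian $J$ of $C_{2,f}$ over $K$ has $r(\chi)\ge\frac12[K:\Q]-c$.
\end{prop}

\begin{proof}
Let $K_0=\Q(\sqrt5)$. It has one place $w$ above $2$, with residue field $\F_4$. Over the integers of $K_{0,w}$, take a monic cubic $g_3$ with three distinct roots modulo $2$ in $\F_4$, and a monic quartic $g_4$ coprime to $g_3$ modulo $2$. The curve $y^2+g_3y=g_3g_4$ has good reduction of genus $3$. The reduction has four branch points, so it is ordinary by the Deuring--Shafarevich formula. The branch points of the curve itself are $\infty$ and the seven roots of $g_3(g_3+4g_4)$. They are rational over $K_{0,w}$ by Hensel's lemma, and they reduce in pairs to the four branch points of the reduction. Label them by $\F_8$ so that $\infty$ has label $0$ and the pairs are the cosets of $\F_2$.

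Let $F_0/K_0$ be a cyclic extension of degree $7$ in which $w$ splits, and identify its group with $\F_8^\times$. Fix a $w$-adic embedding and a real embedding of $F_0$. Put $f=4\prod_\gamma(x-\gamma\alpha)$, where $\alpha\in F_0$ is chosen by weak approximation to satisfy two conditions. First, $\gamma\alpha$ is $w$-adically so close to the point labelled $\gamma$ that $C_{2,f}$ has the reduction described above. Second, the cyclic order of the labels on $\mathbf P^1(\mathbf R)$ is
$$
P_1,\dots,P_8=000,\ 001,\ 011,\ 010,\ 110,\ 111,\ 101,\ 100
$$
in some basis of $\F_8$.

The group $J[2]$ consists of the even subsets of $\F_8$ modulo complements. The affine planes give a Galois submodule $T$ of dimension $3$. The planes that are unions of cosets of $\F_2$ give a subspace $T_0\subset T$ of dimension $2$. It lies in the kernel $\hat J\subset J(\overline K_{0,w})$ of reduction.

Put $J'=J/T$, so that $J'[2]=\{P:2P\in T\}/T$. We claim that complex conjugation acts trivially on $J'[2]$. The space $T$ is spanned by the planes $\{P_1,P_2,P_3,P_4\}$, $\{P_1,P_2,P_5,P_6\}$ and $\{P_2,P_3,P_6,P_7\}$. Each is the boundary of two arcs on which $f$ has the same sign. So each lies in the identity component of the real points of $J$ or of its twist by $-1$, and equals $2P$ with $\overline P=\pm P$. In both cases $\overline P-P\in T$. As $J[2]$ is real, the claim follows.

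Let $K_1$ be the fixed field of a subgroup of order $7$ in the Galois group of $K_0(J[2],J'[2])/K_0$. This Galois group is an extension of $\F_8^\times$ by a $2$-group, so $f$ is irreducible over $K_1$. By the claim, $K_1$ has a real embedding. Fix $\Sigma$ for $J/K_1$, and an $a\in K_1$ that is a uniformizer at its finite places. Take $K=K_1(a^{1/N})$ for a prime $N>7$. Then $K$ has a real embedding and $f$ is irreducible over $K$. The number of non-complex places of $K$ above $\Sigma$ does not depend on $N$.

We estimate the local terms of $\tau(\chi,T)$ over $K$. The group $G_K$ acts on $J[2]$ and $J'[2]$ through a group of order $7$. So $(\ast)$ holds, and each element of $T^\sigma$ lifts to $J'[2]^\sigma$. This says that $T$ is stable, so only the places above $\Sigma$ contribute. Each contributes at least $-3$.

Let $v\mid2$ and $n_v=[K_v:\Q_2]$. The group $\hat J$ is $2$-divisible, and $\hat J[2]$ is a trivial module of dimension $3$. So $\dim H^1(K_v,\hat J[2])=3n_v+6$. The subgroup $\hat J\cap J^\chi(K_v)$ is open in $J^\chi(K_v)$. Its Kummer image in $H^1(K_v,\hat J[2])$ therefore has dimension at least $3n_v$, and it lies in $\alpha_v(\chi)$. Hence
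$$
\dim\alpha_v(\chi,T)\ge\dim H^1(K_v,T_0)-6=2n_v-2.
$$
There are at most $\frac12[K:\Q]$ complex places. So $\tau(\chi,T)\ge2[K:\Q]-\frac32[K:\Q]-c$, with $c$ independent of $N$ and $\chi$. Lemma \ref{lower} finishes the proof.
\end{proof}

\end{document}
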